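\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Formula for the Two-Time Distribution of Eigenvector Overlaps\\ in the Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the distribution of the overlap between eigenvectors of the Hermitian Dyson Brownian motion at two times, on the time scale at which the eigenvectors decorrelate. In the bulk, the joint density of the overlap and the eigenvalue difference has a closed form, which joins the fidelity susceptibility law to the Porter--Thomas law. For eigenvectors with prescribed labels, in the bulk and at the edge, the distribution is given by Fredholm determinants. These results come from an exact formula for matrices of every size, which solves a Toda equation.
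\end{abstract}

\section{Introduction}

The Dyson Brownian motion \cite{Dyson} describes a Hermitian matrix whose entries perform independent Ornstein--Uhlenbeck processes. Observed at two times, it is also the standard model for a chaotic quantum Hamiltonian at two values of a parameter \cite{SA}. The eigenvalues form a determinantal process \cite{EM}, with the sine process as bulk limit and the Airy process \cite{PS} as edge limit. The motion of the eigenvectors is measured by the overlaps $O_{ij}=|\langle u_i,v_j\rangle|^2$, where $u_i$ and $v_j$ are unit eigenvectors at the two times.

Choose units in the bulk such that the mean eigenvalue spacing is $1$ and each matrix entry changes with variance $2t$. The law of an overlap is known in two extreme cases. For large $t$, if the two eigenvalues differ by $r$, the overlap is exponentially distributed (the Porter--Thomas law) with the Breit--Wigner mean
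\begin{equation}\label{eq:BW}
\frac{2t}{4\pi^2t^2+r^2};
\end{equation}
see \cite{WW,AB}, and \cite{Benigni} for a proof when $t$ grows as a power of the matrix size. For small $t$, perturbation theory identifies $\xi=(1-O_{ii})/(2\pi^2t)$ with the rescaled fidelity susceptibility. Its density was found by Sierant, Maksymov, Ku\'s and Zakrzewski \cite{SMKZ}:
\begin{equation}\label{eq:SMKZ}
P(\xi)=\frac{1}{3\sqrt\pi}\,\xi^{-5/2}\Big(\frac34+\frac1\xi+\frac1{\xi^2}\Big)e^{-1/\xi}.
\end{equation}

The study of the crossover at finite $t$ goes back to Alhassid and Attias \cite{AA}, who argued that it is described by universal functions. Kusnezov and Mitchell \cite{KM} obtained such functions by simulation. The exact results concern moments. The mean overlap follows from a formula of Morozov \cite{Morozov} (see also \cite{BE}), and Shatashvili \cite{Shatashvili} and Eynard and Prats Ferrer \cite{EP} gave representations for the higher polynomial moments of the underlying unitary integral. At the edge, the scale on which the top eigenvector decorrelates was studied by Chatterjee \cite{Chatterjee} and, for resampled Wigner matrices, by Bordenave, Lugosi and Zhivotovskiy \cite{BLZ}; see \cite{ZK} for the other eigenvectors. As far as we know, no formula has been given for the distribution of an overlap in the crossover, either in the bulk or at the edge.

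This paper computes these distributions for the unitary class. The main observation is that an arbitrary power of an overlap can be absorbed into the one-particle transition kernel of the remaining eigenvalues. The modified kernel is expressed through the resolvent of a harmonic oscillator centred at the marked eigenvalues. This gives control of the large size limits, and in the bulk it reduces the problem to a second order ODE.

We describe the model and state the results in the rest of this section. Section \ref{sec:finite} treats matrices of finite size, section \ref{sec:limit} takes the edge and bulk limits, and section \ref{sec:closed} evaluates the bulk density and recovers \eqref{eq:BW} and \eqref{eq:SMKZ} from it.

\subsection{Description of the model}

Let $X$ and $X'$ be independent $N\times N$ Hermitian matrices with density proportional to $e^{-\Tr X^2/2}$. The stationary Dyson Brownian motion at the times $0$ and $t>0$ is the pair $(X,Y)$ with
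\begin{equation}
Y=\rho X+\sqrt{1-\rho^2}\,X',\qquad \rho=e^{-t}.
\end{equation}
Thus $Y$ has the same eigenvectors as $X+\lambda X'$ with $\lambda^2=e^{2t}-1$. Let $x_1>\dots>x_N$ and $y_1>\dots>y_N$ be the eigenvalues of $X$ and $Y$, let $u_i$ and $v_j$ be the unit eigenvectors, and put $O_{ij}=|\langle u_i,v_j\rangle|^2$.

For $s\ge0$ and $z,w\in\mathbb C$ we define $R^N_s(x,y;z,w)$ by requiring, for all test functions $f$,
\begin{equation}\label{eq:defR}
\EE\sum_{i,j=1}^N z^{i-1}w^{j-1}\,O_{ij}^s\,f(x_i,y_j)=\iint f(x,y)\,R^N_s(x,y;z,w)\,dx\,dy .
\end{equation}
Since $0\le O_{ij}\le1$, this function determines the law of $(x_i,y_j,O_{ij})$ for every $i$ and $j$.

To take limits we put $\bar x_i=(x_i-a_0)/\delta$ and $\bar y_j=(y_j-a_0)/\delta$, and we replace the time $t$ by $\delta^2t$. We use two scalings:
\begin{align}
\text{edge:}\qquad & a_0=2\sqrt N, && \delta=N^{-1/6},\label{eq:edge}\\
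\text{bulk:}\qquad & a_0=2\sqrt N\cos\phi, && \delta=\frac{\pi}{\sqrt N\sin\phi}\qquad(0<\phi<\pi\text{ fixed}).\label{eq:bulk}
\end{align}

\subsection{Statement of main results}

One formula covers the finite matrices and both limits. Its data are a potential $V$ and four numbers, which depend on $t$ and on the marked points $x,y$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccccc}
 & V(a) & \tau & v & \theta & c\\ \hline
\text{Dyson} & \frac{a^2}{4}-N & 2\sinh t & \tanh\frac t2 & \frac{y-x}{4\sinh(t/2)} & \frac{x+y}{2\cosh(t/2)}\\
\text{Airy} & a & 2t & \frac t2 & \frac{y-x}{2t} & \frac{x+y}{2}-\frac{t^2}{4}\\
\text{sine} & -\pi^2 & 2t & \frac t2 & \frac{y-x}{2t} & \frac{x+y}{2}
\end{array}
\end{equation}
Let $H=-\partial_a^2+V(a)$ on $L^2(\RR)$, let $p(a,b)$ be the kernel of $e^{-tH}$, and put
\[
K=\ind_{(-\infty,0)}(H),\qquad L=Ke^{tH/2},\qquad \ell_x=L(\cdot,x).
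\]
So $K$ is the Hermite, Airy or sine kernel. In the last two cases
\begin{align}
p(a,b)&=\frac{e^{-\frac{(a-b)^2}{4t}-\frac{t(a+b)}2+\frac{t^3}{12}}}{\sqrt{4\pi t}}, &
L(a,b)&=\int_0^\infty e^{-t\lambda/2}\Ai(a+\lambda)\Ai(b+\lambda)\,d\lambda &&\text{(Airy)},\label{eq:pAiry}\\
p(a,b)&=\frac{e^{-\frac{(a-b)^2}{4t}+\pi^2t}}{\sqrt{4\pi t}}, &
L(a,b)&=\frac1{2\pi}\int_{-\pi}^{\pi}e^{t(k^2-\pi^2)/2+ik(a-b)}\,dk &&\text{(sine)}.\label{eq:psine}
\end{align}
For $s>0$ let $\nu_s(dq)=sq^{s-1}dq$ on $[0,1)$, and let $\nu_0$ be the unit mass at $0$. We denote
\begin{align}
h_s(\kappa)&=\kappa\int_0^1q^se^{-(1-q)\kappa}\,dq=1-\int e^{-(1-q)\kappa}\,\nu_s(dq),\label{eq:h}\\
S_q(a,b)&=\frac{1}{\sqrt{2\pi v(1-q^2)}}\exp\Big(\theta(a-b)-\frac{(1+q)(a-b)^2}{8v(1-q)}-\frac{(1-q)(a+b-2c)^2}{8v(1+q)}\Big),\label{eq:S}\\
B(a,b)&=\big(1-z^{\ind(a>x)}w^{\ind(b>y)}\big)\,p(a,b)\,h_s\Big(\frac{(x-a)(y-b)}{\tau}\Big),\label{eq:B}\\
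T&=\int KS_qK\,\nu_s(dq)+LBL,
\end{align}
and finally
\begin{equation}\label{eq:master}
R_s(x,y;z,w)=p(x,y)\big(\det(I-T+\ell_x\otimes\ell_y)-\det(I-T)\big).
\end{equation}
The three rows of \eqref{eq:table} give three functions $R^{\mathrm{Dyson}}_s$, $R^{\mathrm{Airy}}_s$ and $R^{\mathrm{sine}}_s$. In the sine case we always take $zw=1$. We show in section \ref{sec:limit} that $T$ is trace class.

\begin{thm}[Dyson Brownian motion]\label{thm:finite}
For all $N\ge1$, $t>0$, $s\ge0$ and $z,w\in\mathbb C$ we have $R^N_s=R_s^{\mathrm{Dyson}}$. Moreover, with $\mathcal A=\partial_x+\rho\,\partial_y$ and $\mathcal B=\rho\,\partial_x+\partial_y$, the functions $R^N=R^N_s$ satisfy for $N\geq 2$ the Toda equation
\begin{equation}\label{eq:Toda}
R^N\,\mathcal A\mathcal BR^N-\mathcal AR^N\,\mathcal BR^N=\rho N\big(R^{N+1}R^{N-1}-(R^N)^2\big).
\end{equation}
\end{thm}

\begin{thm}[Airy process]\label{thm:Airy}
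Fix $t>0$ and $i,j\ge1$. Under the scaling \eqref{eq:edge}, the triple $(\bar x_i,\bar y_j,O_{ij})$ converges in distribution. The law of its limit $(\mathsf x_i,\mathsf y_j,\mathsf O_{ij})$ is given by
\begin{equation}\label{eq:Airylaw}
\EE\big(\mathsf O_{ij}^s;\ \mathsf x_i\in dx,\ \mathsf y_j\in dy\big)=[z^{i-1}w^{j-1}]\,R_s^{\mathrm{Airy}}(x,y;z,w)\,dx\,dy,\qquad s\ge0.
\end{equation}
In particular, the overlap of the two top eigenvectors has the Mellin transform
\[
\EE\,\mathsf O_{11}^s=\iint R_s^{\mathrm{Airy}}(x,y;0,0)\,dx\,dy .
\]
\end{thm}

In the bulk we mark an eigenvalue of $X$ by its position and prescribe the difference $d$ of the labels. The case $d=0$ follows a single eigenvector in time.

\begin{thm}[Sine process]\label{thm:sine}
Fix $t>0$ and $d\in\mathbb Z$. There is a random pair $(\mathsf D_d,\mathsf O_d)\in\RR\times[0,1]$ such that, under the scaling \eqref{eq:bulk},
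\begin{equation}
\lim_{N\to\infty}\EE\sum_{1\le i,\,i+d\le N}f(\bar x_i)\,\Phi(\bar y_{i+d}-\bar x_i,O_{i,i+d})=\int f(x)\,dx\cdot\EE\,\Phi(\mathsf D_d,\mathsf O_d)
\end{equation}
for all $f\in C_c(\RR)$ and all bounded continuous $\Phi$. Its law is given by
\begin{equation}\label{eq:sinelaw}
\EE\big(\mathsf O_d^s;\ \mathsf D_d\in dr\big)=[w^d]\,R_s^{\mathrm{sine}}(0,r;w^{-1},w)\,dr,\qquad s\ge0 .
\end{equation}
\end{thm}

After summation over $d$, both the determinants and the inverse Mellin transform can be evaluated. For $r\in\RR$ and $0\le q<1$ we denote
\begin{equation}\label{eq:omega}
\omega=\pi\sqrt t+\frac{ir}{2\sqrt t},\quad E=e^{\omega^2},\quad J=2\re\int_0^\omega e^{u^2}du,\quad \zeta=\frac{\omega+q\bar\omega}{1-q^2},\quad \sigma=\frac1{2(1-q^2)},
\end{equation}
and
\begin{align}
m&=\frac{1}{\sqrt{1-q^2}}\exp\Big(-\frac{2\pi^2t}{1-q}+\frac{r^2}{2t(1+q)}\Big),\label{eq:m}\\
F&=4J\re(\zeta E)+4J^2\big(q|\zeta|^2-\sigma\big),\label{eq:F}\\
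G&=\frac{8\pi^2t\,|E|^2}{1-q}-qF+4q\re\big((\zeta^2-\sigma)E(2\omega J-E+\bar E)\big).\label{eq:G}
\end{align}

\begin{thm}[Overlap density in the bulk]\label{thm:closed}
Fix $t>0$. Under the scaling \eqref{eq:bulk}, for every $\Phi\in C_c(\RR^2\times[0,1])$,
\begin{equation}
\lim_{N\to\infty}\EE\sum_{i,j}\Phi(\bar x_i,\bar y_j,O_{ij})=\iint\!\!\int_0^1\Phi(x,y,q)\,\varrho_t(y-x,q)\,dq\,dx\,dy,
\end{equation}
where
\begin{equation}\label{eq:density}
\varrho_t(r,q)=\frac{1}{8\pi^2t}\Big(Fm-\frac{\partial}{\partial q}(Gm)\Big).
\end{equation}
Also $\sum_d\PP(\mathsf D_d\in dr,\ \mathsf O_d\in dq)=\varrho_t(r,q)\,dr\,dq$.
\end{thm}

The laws \eqref{eq:BW} and \eqref{eq:SMKZ} are the two ends of \eqref{eq:density}.

\begin{cor}\label{cor:large}
Fix $\eta\in\RR$ and $\xi>0$. Put $r=2\pi t\eta$ and let $\mu$ be the mean \eqref{eq:BW}. As $t\to\infty$,
\[
\mu\,\varrho_t(r,\mu\xi)=e^{-\xi}+O(1/t).
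\]
\end{cor}

\begin{cor}\label{cor:small}
Fix $\eta\in\RR$ and $\xi>0$, and let $P$ be the density \eqref{eq:SMKZ}. Then
\[
\lim_{t\to0}\,4\pi^2t^{3/2}\,\varrho_t\big(2\sqrt t\,\eta,\ 1-2\pi^2t\xi\big)=\frac{e^{-\eta^2}}{\sqrt\pi}\,P(\xi).
\]
\end{cor}

\subsection{Notational conventions}

An integral operator and its kernel carry the same name, and a function also stands for multiplication by it. The operator $f\otimes g$ has kernel $f(a)g(b)$. We write $[w^d]$ for the coefficient of $w^d$, and we set $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $0^0=1$. Constants $C$ do not depend on $N$ or $q$.

\section{The overlap distribution in the Dyson Brownian motion}\label{sec:finite}

In this section we use the first row of \eqref{eq:table}. The eigenfunctions of $H$ are the Hermite functions $\varphi_k=\varphi_0\He_k/\sqrt{k!}$, where $\varphi_0^2$ is the standard Gaussian density, and the eigenvalues are $e_k=k+\frac12-N$. Hence $K$ projects onto the span of $\varphi_0,\dots,\varphi_{N-1}$. By Mehler's formula, $p(a,b)=g(a)g(b)e^{ab/\tau}$ with a Gaussian function $g$. Therefore
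\begin{equation}\label{eq:cross}
p(a,b)\,e^{-\kappa(a,b)}=\frac{p(a,y)\,p(x,b)}{p(x,y)},\qquad\text{where}\quad \kappa(a,b)=\frac{(x-a)(y-b)}{\tau}.
\end{equation}

The density of $(X,Y)$ depends on the eigenvectors only through the factor $e^{\Tr XY/\tau}$. So, given the eigenvalues, the unitary matrix $U=(\langle u_i,v_j\rangle)$, with uniformly chosen phases of the eigenvectors, has density proportional to $\exp(\sum x_iy_j|U_{ij}|^2/\tau)$ with respect to Haar measure. We recall the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}
\begin{equation}\label{eq:HCIZ}
\int_{U(N)}e^{\sum x_iy_j|U_{ij}|^2}dU=c_N\,\frac{\det(e^{x_iy_j})}{\Delta(x)\Delta(y)},\qquad c_N=\prod_{k=1}^{N-1}k!.
\end{equation}
It gives the joint density of the ordered eigenvalues \cite{EM}:
\begin{equation}\label{eq:joint}
e^{t(e_0+\dots+e_{N-1})}\det\big(\varphi_{k-1}(x_i)\big)\det\big(p(x_i,y_j)\big)\det\big(\varphi_{k-1}(y_j)\big).
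\end{equation}

We first insert a power of one matrix element into \eqref{eq:HCIZ}. The proof passes to a principal minor, which is the first step of the Gelfand--Tsetlin method of \cite{Shatashvili}. Minors were also used to compute an eigenvector law by Bao and Wang \cite{BW}.

\begin{lemma}\label{lem:HCIZ}
For $s\ge0$ and all $x,y\in\RR^N$, not necessarily ordered,
\begin{equation}\label{eq:insert}
\Delta(x)\Delta(y)\int_{U(N)}|U_{11}|^{2s}e^{\sum x_iy_j|U_{ij}|^2}dU=c_N\,e^{x_1y_1}\det\Big(e^{x_iy_j}h_s\big((x_1-x_i)(y_1-y_j)\big)\Big)_{i,j=2}^N .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are entire in $(x,y)$, so we may assume that $x$ and $y$ are strictly decreasing. Let $Z=U\diag(y)U^*$, let $Z'$ be $Z$ without its first row and column, and let $\mu_2>\dots>\mu_N$ be the eigenvalues of $Z'$. Under Haar measure, $\mu$ has density $(N-1)!\,\Delta(\mu)/\Delta(y)$ on the set $y_j<\mu_j<y_{j-1}$ \cite{Baryshnikov}. Given $\mu$, the law of $Z'$ is invariant under conjugation by $U(N-1)$.

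Cramer's rule gives $\sum_j|U_{1j}|^2/(\lambda-y_j)=\det(\lambda-Z')/\det(\lambda-Z)$. Taking the residue at $y_1$, we get
\[
|U_{11}|^2=\prod_{j=2}^N\frac{y_1-\mu_j}{y_1-y_j}.
\]
With $x'=(x_2,\dots,x_N)$, the exponent in \eqref{eq:insert} is $x_1(\sum y_j-\sum\mu_j)+\Tr\diag(x')Z'$. We average over $Z'$ by \eqref{eq:HCIZ}, which cancels $\Delta(\mu)$, and then integrate over $\mu$. The unitary integral in \eqref{eq:insert} becomes
\[
\frac{c_N\,e^{x_1\sum_j y_j}}{\Delta(x')\Delta(y)}\prod_{j=2}^N(y_1-y_j)^{-s}\,\det\Big(\int_{y_j}^{y_{j-1}}(y_1-\mu)^se^{(x_i-x_1)\mu}d\mu\Big)_{i,j=2}^N .
\]
Adding to each column all the preceding ones changes the upper limit to $y_1$. The substitution $\mu=y_1-q(y_1-y_j)$ turns the new entry into
\[
\frac{(y_1-y_j)^s\,e^{(x_i-x_1)y_j}}{x_1-x_i}\,h_s\big((x_1-x_i)(y_1-y_j)\big).
\]
Since $\Delta(x)=\Delta(x')\prod_{i\ge2}(x_1-x_i)$, this proves \eqref{eq:insert}.
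\end{proof}

Next we remove the time evolution from both sides of the kernels that appear in \eqref{eq:h}.

\begin{lemma}\label{lem:osc}
For $0\le q<1$, the operator $e^{-tH/2}S_qe^{-tH/2}$ has kernel $p(a,b)e^{-(1-q)\kappa(a,b)}$.
\end{lemma}

\begin{proof}
Let $p'$ be the kernel of $e^{-tH/2}$, and let $\gamma_v$ be the centred Gaussian density of variance $v$. Mehler's formula for $p'$ gives
\begin{equation}\label{eq:bridge}
p'(a,\xi)p'(\xi,b)=p(a,b)\,\gamma_v\Big(\xi-\frac{a+b}{2\cosh(t/2)}\Big),\qquad
\frac{p'(\xi,y)\,p'(\eta,x)}{p'(\xi,x)\,p'(\eta,y)}=e^{2\theta(\xi-\eta)}.
\end{equation}
It follows that $e^{\theta(\xi-\eta)}\sqrt{\gamma_v(\xi-c)\gamma_v(\eta-c)}=p'(\xi,y)p'(x,\eta)/p(x,y)$. Apart from the factor $e^{\theta(a-b)}$, the kernel \eqref{eq:S} is itself a Mehler kernel, so
\begin{equation}\label{eq:Sexp}
S_q(\xi,\eta)=\frac{p'(\xi,y)\,p'(x,\eta)}{p(x,y)}\sum_{n\ge0}\frac{q^n}{n!}\He_n\Big(\frac{\xi-c}{\sqrt v}\Big)\He_n\Big(\frac{\eta-c}{\sqrt v}\Big).
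\end{equation}
We may integrate this against $p'(a,\xi)p'(\eta,b)$ term by term, because the Mehler series converges in $L^2(\RR^2)$ and $p'(a,\xi)p'(\eta,b)e^{\theta(\xi-\eta)}$ is square integrable.

The mean of $\He_n$ under a Gaussian law of mean $u$ and variance $1$ is $u^n$, and $4v\cosh^2(t/2)=\tau$. Hence by \eqref{eq:bridge} the two integrals in the $n$-th term are $p(a,y)\big((a-x)/\sqrt\tau\big)^n$ and $p(x,b)\big((b-y)/\sqrt\tau\big)^n$. The sum is $p(a,y)p(x,b)e^{q\kappa(a,b)}/p(x,y)$, and \eqref{eq:cross} finishes the proof.
\end{proof}

Now we prove the first part of Theorem \ref{thm:finite}. The density \eqref{eq:joint} is symmetric in each of its two sets of variables. In the term $(i,j)$ of \eqref{eq:defR} we therefore list $x=x_i$ and $y=y_j$ first, and call the other eigenvalues $a_2,\dots,a_N$ and $b_2,\dots,b_N$. Then $z^{i-1}=\prod_kz^{\ind(a_k>x)}$, and likewise for $w$. By Lemma \ref{lem:HCIZ} and \eqref{eq:HCIZ}, multiplying \eqref{eq:joint} by the conditional expectation of $z^{i-1}w^{j-1}O_{ij}^s$ replaces the middle determinant by
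\[
p(x,y)\det\big(M(a_k,b_l)\big)_{k,l=2}^N,\qquad M(a,b)=z^{\ind(a>x)}w^{\ind(b>y)}\,p(a,b)\,h_s(\kappa(a,b)).
\]
From \eqref{eq:h} we have $|h_s(\kappa)|\le\max(1,e^{-\kappa})$, so by \eqref{eq:cross}
\begin{equation}\label{eq:hbound}
p(a,b)\,|h_s(\kappa(a,b))|\le p(a,b)+\frac{p(a,y)\,p(x,b)}{p(x,y)},
\end{equation}
and all integrals converge absolutely.

Summing over $i$ and $j$ amounts to integrating the $a_k$ and $b_l$ over the whole line and dividing by $(N-1)!^2$. We expand the two outer determinants of \eqref{eq:joint} along the rows of $x$ and $y$, and apply Andr\'eief's identity twice. With $M_{kl}=\iint\varphi_k(a)M(a,b)\varphi_l(b)\,da\,db$ for $0\le k,l<N$, the result is a sum of $\varphi_k(x)\varphi_l(y)$ times the cofactors of $(M_{kl})$. That is,
\begin{equation}\label{eq:bordered}
R^N_s=e^{t(e_0+\dots+e_{N-1})}\,p(x,y)\Big(\det\big(M_{kl}+\varphi_k(x)\varphi_l(y)\big)-\det\big(M_{kl}\big)\Big).
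\end{equation}
We absorb the prefactor by multiplying row $k$ by $e^{te_k/2}$ and column $l$ by $e^{te_l/2}$. The two matrices then represent $LML+\ell_x\otimes\ell_y$ and $LML$ on the range of $K$. By \eqref{eq:h}, \eqref{eq:B} and Lemma \ref{lem:osc},
\[
M=e^{-tH}-\int e^{-tH/2}S_qe^{-tH/2}\,\nu_s(dq)-B .
\]
Hence $LML=K-T$, and \eqref{eq:bordered} is the formula \eqref{eq:master}.

For the Toda equation we use the method that Adler and van Moerbeke \cite{AvM} applied to gap probabilities at two times, and Wang \cite{Wang} at several times: we deform the weights at the two ends, and remove the deformation by a change of variables. Let $R^N(\alpha,\beta)$ be the function obtained by inserting $e^{\alpha\Tr X+\beta\Tr Y}$ into \eqref{eq:defR}. Up to a constant, this factor translates $X$ and $Y$ by multiples of the identity, which changes neither overlaps nor labels. Thus
\begin{equation}\label{eq:shift}
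R^N(\alpha,\beta)=e^{N(\alpha^2+2\rho\alpha\beta+\beta^2)/2}\,R^N_s(x-\alpha-\rho\beta,\ y-\rho\alpha-\beta;z,w).
\end{equation}
On the other hand, the kernels $p^\circ=e^{te_0}p$ and $M^\circ=e^{te_0}M$ do not depend on $N$. We repeat the derivation of \eqref{eq:bordered} and replace the Hermite polynomials by monomials. This gives
\[
R^N(\alpha,\beta)=\frac{p^\circ(x,y)}{\prod_{k<N}k!\,\rho^k}\;[\epsilon]\,\Theta_N,\qquad \Theta_N=\det\big(\partial_\alpha^k\partial_\beta^l\Psi\big)_{k,l=0}^{N-1},
\]
where
\[
\Psi=\iint e^{\alpha a+\beta b}\varphi_0(a)M^\circ(a,b)\varphi_0(b)\,da\,db+\epsilon\,e^{\alpha x+\beta y}\varphi_0(x)\varphi_0(y).
\]
The Desnanot--Jacobi identity says that
\[
\Theta_N\,\partial_\alpha\partial_\beta\Theta_N-\partial_\alpha\Theta_N\,\partial_\beta\Theta_N=\Theta_{N+1}\Theta_{N-1}.
\]
Each $\Theta_N$ is affine in $\epsilon$, so comparing the coefficients of $\epsilon^2$ shows that $[\epsilon]\Theta_N$ satisfies the same equation. Substituting \eqref{eq:shift} and setting $\alpha=\beta=0$, we get \eqref{eq:Toda}. This proves Theorem \ref{thm:finite}.

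\begin{remark}
For $s=0$ and $z=w=1$, the operator $T$ has rank one by \eqref{eq:Sexp}. Then \eqref{eq:master} reduces to
\[
K(x,x)K(y,y)+\big((I-K)e^{-tH}\big)(x,y)\cdot\big(Ke^{tH}\big)(y,x),
\]
which agrees with the two-time eigenvalue correlation function of \cite{EM}.
\end{remark}

\section{The overlap distribution in the Airy and sine processes}\label{sec:limit}

We now work in the rescaled variables and give the objects of the Dyson case a subscript $N$. The change of variables preserves the form of \eqref{eq:master}, \eqref{eq:cross} and \eqref{eq:hbound}. The potential becomes $V_N(a)=\delta^2\big((a_0+\delta a)^2/4-N\big)$, and with $\varepsilon=\delta^2$ the parameters become
\[
\tau_N=\frac{2\sinh\varepsilon t}{\varepsilon},\quad
v_N=\frac{\tanh(\varepsilon t/2)}{\varepsilon},\quad
\theta_N=\frac{\varepsilon(y-x)}{4\sinh(\varepsilon t/2)},\quad
c_N=\frac{(x+y)/2+a_0/\delta}{\cosh(\varepsilon t/2)}-\frac{a_0}{\delta}.
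\]
They converge to the Airy row of \eqref{eq:table} at the edge, where $a_0\delta^3=2$, and to the sine row in the bulk, where $a_0\delta^3\to0$. Objects without a subscript refer to the limit.

We need three facts. First, $V_N\to V$ locally uniformly, and $V_N\ge V-C$. Indeed $V_N=a+\varepsilon^2a^2/4$ at the edge, and $V_N\ge-\pi^2/\sin^2\phi$ in the bulk. The Feynman--Kac formula then gives
\begin{equation}\label{eq:fact1}
p_N\to p\ \text{ locally uniformly},\qquad p_N\le Cp .
\end{equation}
Second,
\begin{equation}\label{eq:fact2}
K_N\to K\ \text{ locally uniformly},\qquad K_N(a,a)\le C(1+|a|)^{1/2}.
\end{equation}
The convergence is classical \cite[Chapter 7]{Forrester}. For the bound, note that $K_N(a,a)\le e^{-uH_N}(a,a)\le Ce^{-uH}(a,a)$ for $0<u\le1$, and take $u=1/(1+|a|)$ in place of $t$ in \eqref{eq:pAiry} or \eqref{eq:psine}.

Third, $L_N\to L$ strongly. This is because $H_N\to H$ on the common core $C_c^\infty(\RR)$, hence in the strong resolvent sense. The bounded function $\ind(\lambda<0)e^{t\lambda/2}$ is discontinuous only at $0$, and $H$ has no eigenvalues; see \cite[Section VIII.7]{RS}.

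\begin{lemma}\label{lem:HS}
Suppose that $\psi_N\to\psi$ pointwise and $|\psi_N(a)|\le C/(1+|a|)$. Then $\psi_NK_N\to\psi K$ and $\psi_NL_N\to\psi L$ in Hilbert--Schmidt norm. If $x_N\to x$, then $L_N(\cdot,x_N)\to\ell_x$ in $L^2(\RR)$.
\end{lemma}

\begin{proof}
The kernels of $\psi_NK_N$ converge pointwise. Their squared norms $\int|\psi_N(a)|^2K_N(a,a)\,da$ converge by \eqref{eq:fact2} and dominated convergence. Hence the kernels converge in $L^2(\RR^2)$. In the same way $K_N(\cdot,x_N)\to K(\cdot,x)$ in $L^2(\RR)$. Now write $\psi_NL_N=(\psi_NK_N)L_N$ and $L_N(\cdot,x_N)=L_NK_N(\cdot,x_N)$, and use that the $L_N$ are strongly convergent self-adjoint contractions.
\end{proof}

\begin{lemma}\label{lem:conv}
The operator $T$ is trace class in the Airy case, and in the sine case with $zw=1$. For each $s\ge0$, the rescaled $R^N_s$ converges to $R_s^{\mathrm{Airy}}$ at the edge and to $R_s^{\mathrm{sine}}$ in the bulk, locally uniformly in $(x,y,z,w)$. The limits are continuous in $s$ at $s=0$.
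\end{lemma}

\begin{proof}
We let $(x,y,z,w)$ run through an arbitrary convergent sequence. The Fredholm determinant is continuous in trace norm, so by Lemma \ref{lem:HS} it suffices to prove that $T_N\to T$ in trace norm.

For the first term of $T$ we write $S_q=\psi_q\tilde S_q\psi_q$ with $\psi_q(a)=e^{-(1-q)(a-c)^2/(16v)}$. From \eqref{eq:S},
\[
|\tilde S_q(a,b)|\le\frac1{\sqrt{2\pi v(1-q)}}\exp\Big(\theta(a-b)-\frac{(a-b)^2}{16v(1-q)}-\frac{(1-q)(a+b-2c)^2}{32v}\Big).
\]
Dropping the last term and using Young's inequality, we get $\|\tilde S_q\|\le\sqrt8\,e^{4v\theta^2}$. Also $\tilde S_q$ is Hilbert--Schmidt, and it is continuous in that norm as a function of $(q,v,\theta,c)$ for $q<1$. So for fixed $q$, Lemma \ref{lem:HS} shows that $K_NS_{q,N}K_N\to KS_qK$ in trace norm. By \eqref{eq:fact2} the trace norms are at most
\begin{equation}\label{eq:dom}
C\int\psi_{q,N}(a)^2(1+|a|)^{1/2}da\le C(1-q)^{-3/4}.
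\end{equation}
This is $\nu_s$-integrable, so the integrals over $q$ converge as well.

For the second term, \eqref{eq:hbound} and \eqref{eq:fact1} give $|B_N(a,b)|\le C\big(p(a,b)+p(a,y)p(x,b)\big)$. The product $p(a,y)p(x,b)$ has Gaussian decay in both variables. At the edge, $B_N$ vanishes unless $a>x$ or $b>y$. There $p(a,b)$ decays exponentially in $|a|+|b|$, since the exponent in \eqref{eq:pAiry} equals
\[
-\frac{(a-b)^2}{4t}+\frac{t|a-b|}{2}-t\max(a,b)+\frac{t^3}{12}.
\]
In the bulk, $zw=1$ makes $B_N$ vanish unless $(a-x)(b-y)\le0$. There $|a-b|\ge|a|+|b|-C$, so $p(a,b)$ has Gaussian decay.

In both cases $(1+|a|)B_N(a,b)(1+|b|)$ converges almost everywhere, and hence in $L^2(\RR^2)$ by dominated convergence. Lemma \ref{lem:HS} with $\psi(a)=1/(1+|a|)$ gives $L_NB_NL_N\to LBL$ in trace norm.

Finally, as $s\to0$ we have $h_s\to h_0$ pointwise and $\nu_s\to\nu_0$ weakly, and the densities of $\nu_s$ are uniformly bounded near $q=1$. The same bounds show that $T$ is continuous at $s=0$.
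\end{proof}

To prove Theorem \ref{thm:Airy}, note that $\bar x_i$ and $\bar y_j$ are tight, because each converges to a particle of the Airy point process. So the triples $(\bar x_i,\bar y_j,O_{ij})$ are tight. By Lemma \ref{lem:conv} and Cauchy's formula, the coefficient of $z^{i-1}w^{j-1}$ in $R^N_s$ converges locally uniformly. Hence every subsequential limit satisfies \eqref{eq:Airylaw}. The cases $s=0,1,2,\dots$ of \eqref{eq:Airylaw} determine a measure on $\RR^2\times[0,1]$, and the theorem follows.

To prove Theorem \ref{thm:sine}, we may assume that $f\ge0$ and $\int f=1$. Consider the measures
\[
\Pi_N=\EE\sum_if(\bar x_i)\,\delta_{(\bar y_{i+d}-\bar x_i,\ O_{i,i+d})}.
\]
The function $R_s^{\mathrm{sine}}$ depends on $x$ and $y$ only through $y-x$. So, as above, $\Pi_N$ converges vaguely to a measure with the transform \eqref{eq:sinelaw}. It remains to show that no mass is lost.

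Let $n=\#\{j:\bar y_j>0\}-\#\{i:\bar x_i>0\}$. By \eqref{eq:joint} and Andr\'eief's identity, $\EE\,w^n=\det(I-L_NB^0_NL_N)$. Here $B_N^0$ is \eqref{eq:B} with $x=y=0$, $z=1/w$ and $h_s$ replaced by $1$. The estimate in Lemma \ref{lem:conv} bounds this determinant for $w=2$ and $w=\frac12$, so $n$ is tight.

The number of rescaled eigenvalues in a fixed interval has mean tending to the length of the interval. Its variance is at most its mean, since the process is determinantal with a symmetric kernel. Two consequences follow. The number $n'$ of the $\bar x_i$ in a fixed interval containing $0$ and the support of $f$ has a bounded second moment. And if $\Lambda$ is large, then for all large $N$, with probability close to $1$, each of $[-\Lambda,0]$ and $[0,\Lambda]$ contains more than $|n|+n'+|d|$ of the $\bar y_j$.

On this event, $\bar y_{i+d}$ exists and lies in $[-\Lambda,\Lambda]$ whenever $f(\bar x_i)\ne0$. The contribution of the complementary event is small by the Cauchy--Schwarz inequality. Thus the $\Pi_N$ are tight and their total masses tend to $1$. This proves Theorem \ref{thm:sine}.

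\section{The overlap density in the sine process}\label{sec:closed}

In this section $z=w=1$, so that $B=0$. We take $x=-r/2$ and $y=r/2$, and abbreviate $R_s^{\mathrm{sine}}$ as $R_s(r)$. Our goal is the identity
\begin{equation}\label{eq:goal}
R_s(r)=\int_0^1q^s\varrho_t(r,q)\,dq,\qquad s>0 .
\end{equation}

We first make both sides entire functions of $r$. On the left we have $c=0$, and $r$ enters only through $\theta=r/(2t)$ and \eqref{eq:psine}. The bound \eqref{eq:dom} holds locally uniformly for complex $\theta$, so $R_s(r)$ is entire. On the right we replace $\bar\omega$, $\bar E$ and $\bar\zeta$ by
\[
\omega'=\pi\sqrt t-\frac{ir}{2\sqrt t},\qquad E'=e^{\omega'^2},\qquad\zeta'=\frac{\omega'+q\omega}{1-q^2},
\]
so that $J=\int_{-\omega'}^{\omega}e^{u^2}du$. The factor $e^{-2\pi^2t/(1-q)}$ in $m$ makes the integral in \eqref{eq:goal} converge locally uniformly in $r\in\mathbb C$. It therefore suffices to prove \eqref{eq:goal} for purely imaginary $r$. Then $\omega$ and $\omega'$ are real, and $\omega+\omega'=2\pi\sqrt t$.

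By Mehler's formula $S_q=q^A$, where
\[
A=-\frac t2(\partial_a-\theta)^2+\frac{a^2}{2t}-\frac12 .
\]
We take the Fourier transform, with dual variable $k$, and put $u=\sqrt t\,(k+i\theta)\in\RR$. This unitary map turns $A$ into $\frac12(-\partial_u^2+u^2-1)$, and $K$ into multiplication by the indicator of $\Omega=[-\omega',\omega]$. By \eqref{eq:psine} it turns $p(x,y)\,\ell_x\otimes\ell_y$ into $(4\pi^{3/2}t)^{-1}f_0\otimes f_0$, where $f_0(u)=e^{u^2/2}$ on $\Omega$.

Let $\mathcal G$ be the compression of $(A+s)^{-1}=\int_0^1q^{s-1}q^A\,dq$ to $L^2(\Omega)$. Then $T=s\mathcal G$, and whenever $I-s\mathcal G$ is invertible,
\begin{equation}\label{eq:Rs}
R_s(r)=\frac{1}{4\pi^{3/2}t}\,\det(I-s\mathcal G)\,\big\langle f_0,(I-s\mathcal G)^{-1}f_0\big\rangle .
\end{equation}

We compute the two factors by solving ODEs. Note that
\begin{equation}\label{eq:ground}
A\big(e^{-u^2/2}\gamma\big)=e^{-u^2/2}\big(-\tfrac12\gamma''+u\gamma'\big).
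\end{equation}
Put $g_s(u)=\int_0^\infty\lambda^{s-1}e^{-\lambda^2-2u\lambda}d\lambda$. By \eqref{eq:ground} and an integration by parts, the functions $\psi_\pm(u)=e^{-u^2/2}g_s(\pm u)$ solve $(A+s)\psi=0$. They decay at $\pm\infty$ respectively, and their Wronskian $W=\psi_-'\psi_+-\psi_-\psi_+'$ is a positive constant. So the kernel of $(A+s)^{-1}$ is $2\psi_-(u_1)\psi_+(u_2)/W$ for $u_1\le u_2$. We denote
\begin{gather*}
\alpha=-\frac{g_s'(\omega)}{2g_s(\omega)},\qquad\beta=-\frac{g_s'(\omega')}{2g_s(\omega')},\qquad \hat\alpha=\alpha+\omega,\qquad \hat\beta=\beta+\omega',\\
D=2\alpha E'+2\beta E+4\alpha\beta J,\qquad Q=\frac{g_s(\omega)\,g_s(\omega')}{WEE'} .
\end{gather*}
The numbers $\alpha$, $\beta$, $D$ and $Q$ are positive.

\begin{lemma}\label{lem:ODE}
We have $\det(I-s\mathcal G)=QD$, and $D\langle f_0,(I-s\mathcal G)^{-1}f_0\rangle=(1-s)JD+sZ$, where
\begin{equation}\label{eq:Z}
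Z=2EE'\big(\omega\hat\alpha+\omega'\hat\beta+2\hat\alpha\hat\beta\big)+2\hat\alpha\beta\,E(2\omega J-E)+2\alpha\hat\beta\,E'(2\omega'J-E').
\end{equation}
\end{lemma}

\begin{proof}
We use the Jost--Pais formula for the determinant of a Green's kernel on an interval \cite{GM}. Let $\tilde\psi$ be the $C^1$ solution of $(A+s-s\ind_\Omega)\tilde\psi=0$ that equals $\psi_-$ to the left of $\Omega$. The formula says that
\[
\det(I-s\mathcal G)=\frac{\tilde\psi'(\omega)\psi_+(\omega)-\tilde\psi(\omega)\psi_+'(\omega)}{W}.
\]
On $\Omega$ we have $A\tilde\psi=0$, so by \eqref{eq:ground}
\[
\tilde\psi(u)=e^{-u^2/2}g_s(\omega')\Big(1+\frac{2\beta}{E'}\int_{-\omega'}^ue^{\lambda^2}d\lambda\Big).
\]
Substituting this gives $\det(I-s\mathcal G)=QD$. In particular $I-s\mathcal G$ is invertible.

Let $f=(I-s\mathcal G)^{-1}f_0$, extended by zero outside $\Omega$, and write $(A+s)^{-1}f=e^{-u^2/2}\gamma$. The function $\gamma$ is $C^1$. On $\Omega$ we have $f=f_0+se^{-u^2/2}\gamma$, and therefore
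\begin{equation}\label{eq:gamma}
-\tfrac12\gamma''+u\gamma'=e^{u^2}.
\end{equation}
So $\gamma'=(b-2u)e^{u^2}$ on $\Omega$ for some constant $b$. To the right of $\Omega$ the function $\gamma$ is a multiple of $g_s(u)$, and to the left it is a multiple of $g_s(-u)$. The values $\gamma_+=\gamma(\omega)$ and $\gamma_-=\gamma(-\omega')$ thus satisfy
\[
(b-2\omega)E=-2\alpha\gamma_+,\qquad(b+2\omega')E'=2\beta\gamma_-,\qquad\gamma_+-\gamma_-=bJ-E+E'.
\]
The solution of this linear system is $Db=4(\hat\alpha\beta E-\alpha\hat\beta E')$ and
\[
D\gamma_+=2EE'(\omega+\hat\beta)+2\beta E(2\omega J-E),\qquad
D\gamma_-=2EE'(\omega'+\hat\alpha)+2\alpha E'(2\omega'J-E').
\]
Integrating \eqref{eq:gamma} over $\Omega$ gives $\int_\Omega\gamma=\hat\alpha\gamma_++\hat\beta\gamma_--J$. Since $\langle f_0,f\rangle=J+s\int_\Omega\gamma$, the lemma follows.
\end{proof}

By \eqref{eq:Rs} and Lemma \ref{lem:ODE},
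\begin{equation}\label{eq:Rs2}
R_s(r)=\frac{Q}{4\pi^{3/2}t}\big(JD+s(Z-JD)\big).
\end{equation}
To write this as a Mellin transform, we evaluate $(A+s)^{-1}=\int_0^1q^{s-1}q^Adq$ at the point $(-\omega',\omega)$ by Mehler's formula. This gives
\begin{equation}\label{eq:Q}
Q=\frac1{2\sqrt\pi}\int_0^1q^{s-1}m\,dq,\qquad m=\frac1{\sqrt{1-q^2}}\exp\Big(-\frac{\omega^2+2q\omega\omega'+\omega'^2}{1-q^2}\Big),
\end{equation}
and this $m$ is the function \eqref{eq:m}.

The identity \eqref{eq:Q} holds for all real $\omega,\omega'$ with $\omega+\omega'>0$, and it may be differentiated under the integral sign. We have
\[
\hat\alpha Q=-\tfrac12\partial_\omega Q,\qquad \hat\beta Q=-\tfrac12\partial_{\omega'}Q,\qquad\hat\alpha\hat\beta Q=\tfrac14\partial_\omega\partial_{\omega'}Q .
\]
So multiplying $Q$ by $\hat\alpha$, $\hat\beta$ or $\hat\alpha\hat\beta$ inserts the following factor into the integral \eqref{eq:Q}:
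\[
\hat\alpha\mapsto\zeta,\qquad\hat\beta\mapsto\zeta',\qquad\hat\alpha\hat\beta\mapsto\zeta\zeta'-q\sigma .
\]
Since $\zeta-\omega=q\zeta'$ and $\zeta'-\omega'=q\zeta$, linearity gives also
\[
\alpha\mapsto q\zeta',\quad\beta\mapsto q\zeta,\quad\alpha\beta\mapsto q(q\zeta\zeta'-\sigma),\quad\hat\alpha\beta\mapsto q(\zeta^2-\sigma),\quad\alpha\hat\beta\mapsto q(\zeta'^2-\sigma).
\]
Hence $JD\mapsto qF$. For $Z$ we use the identity
\[
\omega\zeta+\omega'\zeta'+2\zeta\zeta'-q(\zeta^2+\zeta'^2)=(\omega+\omega')(\zeta+\zeta')=\frac{4\pi^2t}{1-q},
\]
and find $Z-JD\mapsto G$. Thus \eqref{eq:Rs2} becomes
\[
R_s(r)=\frac1{8\pi^2t}\int_0^1\big(q^sF+sq^{s-1}G\big)\,m\,dq .
\]
We integrate the second term by parts. There are no boundary terms, because $s>0$ and $m$ vanishes to infinite order at $q=1$. This proves \eqref{eq:goal}.

The function $\varrho_t$ is bounded when $r$ is bounded. So by the continuity in Lemma \ref{lem:conv}, \eqref{eq:goal} holds for $s=0$ as well. Lemma \ref{lem:conv} now gives the limit in Theorem \ref{thm:closed} for $\Phi=f(x,y)q^s$ with $f\in C_c(\RR^2)$ and $s=0,1,2,\dots$, and the general case follows by the Weierstrass theorem. Finally, $R_s^{\mathrm{sine}}(0,r;w^{-1},w)$ is analytic in $w\ne0$, so the sum of \eqref{eq:sinelaw} over $d$ is $R_s(r)\,dr$. Comparing moments in $q$ gives the last statement. This proves Theorem \ref{thm:closed}.

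It remains to take the two limits of \eqref{eq:density}. From here on $r$ is real.

\begin{proof}[Proof of Corollary \ref{cor:large}]
We have $\omega=\pi\sqrt t\,(1+i\eta)$ and $\mu=1/(2|\omega|^2)$, so $q=\mu\xi=O(1/t)$. Integrating along the horizontal segment from $-\bar\omega$ to $\omega$, we get $J=O(|E|/\sqrt t)$. Also $\zeta=\omega+O(t^{-1/2})$ and $\partial_q\zeta=O(\sqrt t)$. Therefore
\[
F=O(|E|^2),\qquad G=|E|^2\big(8\pi^2t+O(1)\big),\qquad\partial_qG=O(t|E|^2).
\]
From \eqref{eq:Q} we get $|E|^2m=e^{-\xi}+O(1/t)$ and $\partial_q\log m=-2|\zeta|^2+2q\sigma=-1/\mu+O(1)$. Substituting these estimates into \eqref{eq:density} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Put $\epsilon=\pi^2t$ and $k=1-2\eta^2$, so that $\omega=\sqrt\epsilon+i\eta$ and $q=1-2\epsilon\xi$. Then
\[
\zeta=\frac1{2\sqrt\epsilon\,\xi}+\frac{i\eta}{2(1-\epsilon\xi)},\qquad
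\sigma=\frac1{8\epsilon\xi(1-\epsilon\xi)},\qquad
m=\frac{e^{\eta^2-1/\xi}}{2\sqrt{\epsilon\xi}}\big(1+O(\epsilon)\big).
\]
Taylor expansion gives successively
\begin{align*}
e^{\eta^2}J&=2\sqrt\epsilon\,\Big(1+\frac{k\epsilon}{3}+O(\epsilon^2)\Big),\\
e^{2\eta^2}E(2\omega J-E+\bar E)&=4\epsilon+\frac{16}{3}\,i\eta\,\epsilon^{3/2}+\frac83(1+k)\epsilon^2+O(\epsilon^{5/2}),\\
e^{2\eta^2}F&=\frac2\xi+\frac4{\xi^2}+\epsilon\Big(2k-4+\frac{4k-8}{\xi}+\frac{8k}{3\xi^2}\Big)+O(\epsilon^2),\\
e^{2\eta^2}G&=\epsilon\Big(8+\frac{28}{3\xi}+\frac8{3\xi^2}\Big)+O(\epsilon^{3/2}).
\end{align*}
The expansions are uniform in a complex neighbourhood of $\xi$, so they may be differentiated in $\xi$. Since $\partial_q=-(2\epsilon)^{-1}\partial_\xi$, we get
\[
4\pi^2t^{3/2}\varrho_t=\frac{2\epsilon Fm+\partial_\xi(Gm)}{4\pi\sqrt\epsilon}\ \longrightarrow\
\frac{e^{-\eta^2-1/\xi}}{8\pi}\Big(2\xi^{-5/2}+\frac83\xi^{-7/2}+\frac83\xi^{-9/2}\Big),
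\]
which equals $\pi^{-1/2}e^{-\eta^2}P(\xi)$.
\end{proof}

\end{document}
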